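\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wit}{\widehat}
\newcommand{\wi}{\widetilde}

\title{\bf On quasi-limiting distributions for neutral multi-type birth and death chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider birth and death chains with several neutral types and no mutation. When the population size is bounded, such a population conditioned on non-extinction ends up with a single type. We prove that this fails for unbounded populations, and we locate the threshold. For arbitrary rates, we find all the quasi-stationary distributions and show that an explicit series decides whether they can contain several types. For rates with power-law asymptotics, we prove that the quasi-limiting distribution exists and we decide when it displays coexistence. In that case it charges all the initial types and determines the initial state. As applications, we characterize the chains with convergent rates near which coexistence remains impossible, and we construct a neutral chain with no quasi-limiting distribution. A continuous version of this construction disproves Davies' ratio limit conjecture on a surface of pinched negative curvature.
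\end{abstract}

\section{Introduction}

This paper is concerned with the fate, conditionally on non-extinction, of a population made of $k\geq2$ \textbf{neutral} types. The population is a continuous-time Markov chain $(X_t)_{t\geq0}$ in $\ZZ_+^k$. Write $|x|=x_1+\dots+x_k$ and let $e_1,\dots,e_k$ be the canonical basis. From a state $x$ with $|x|=n\geq1$, the chain jumps
\[
\begin{array}{lll}
\text{from }x\text{ to }x+e_i & \text{with rate} & \frac{x_i}{n}\,b_n,\\[1mm]
\text{from }x\text{ to }x-e_i & \text{with rate} & \frac{x_i}{n}\,d_n,
\end{array}
\]
where $b_n,d_n>0$. Thus the total size $Z_t=|X_t|$ is a birth and death chain, and the individual who reproduces or dies is chosen regardless of its type. We assume throughout that $Z$ is almost surely absorbed at $0$, and that its decay parameter
\[
\lambda_0=-\lim_{t\to\infty}t^{-1}\log\PP_1(Z_t=1)
\]
is positive.

A probability measure on $\ZZ_+^k\setminus\{0\}$ is a \emph{quasi-stationary distribution} (QSD) if, when $X_0$ has this law, so does $X_t$ conditionally on $Z_t>0$, for every $t$. The \emph{quasi-limiting distribution} (QLD) from $x$ is
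\[
\lim_{t\to\infty}\PP_x(X_t\in\cdot\mid Z_t>0),
\]
when it exists. We speak of \textbf{coexistence} if a distribution charges states with at least two types, and of \textbf{exclusion} otherwise.

Champagnat, Diaconis and Miclo \cite{CDM} diagonalized two-type neutral chains. They deduced that, on a finite state space, there is exclusion in the QLD of neutral and nearly neutral chains. They did not treat the QLD on an infinite state space, where their eigenbasis requires a compactness assumption. Cattiaux and M\'el\'eard \cite{CM} studied two-type Lotka--Volterra diffusions, in which coexistence can come from cooperation between the types. The general criteria of Champagnat and Villemonais \cite{CV1,CV2} apply to many infinite and reducible state spaces, but they rest on exponential convergence to quasi-stationarity.

Much less is known without a spectral gap. The main results are one-dimensional: van Doorn \cite{vD} settled the case of birth and death chains, and Kesten \cite{Kes} that of uniformly irreducible and aperiodic chains on the half-line with bounded jumps. Kesten also gave a chain with no QLD, and Foley and McDonald \cite{FM} one whose QLD depends on the starting point. The closest earlier phenomenon that we know is due to Bansaye \cite{Ban}: in a weakly subcritical branching process in random environment, several ancestors can keep descendants conditionally on survival.

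Our main result is that neutrality does not imply exclusion, together with a description of when it does. Suppose for example that, in a population of size $n$, each individual reproduces at rate $1$ and dies at rate $(1+c/\sqrt n)^2$, with any $c>0$. Then the QLD exists and charges every composition that can be formed with the initial types. Moreover, two distinct initial states with at least two types have distinct QLDs.

The reason is the following. Each jump of $Z$ to the level $n$ destroys a fraction $n^{-2}$ of the diversity. Without a spectral gap, the population may survive by making a single long excursion, and the total loss is finite if this excursion leaves and returns fast enough. For constant rates it diverges only logarithmically.

Section~\ref{sec:prelim} introduces a series $S(\lambda)$ which measures this loss. In Section~\ref{sec:qsd} we find all the QSDs, for arbitrary rates, and show that coexistence is possible in those of decay rate $\lambda$ if and only if $S(\lambda)<\infty$. Section~\ref{sec:qld} computes the QLD. The main difficulty there is to control the middle of the excursion, which we do by total positivity. In Section~\ref{sec:threshold} we combine this with a Hardy inequality to obtain the exact threshold for rates with power-law asymptotics (Theorem~\ref{thm:threshold}).

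Section~\ref{sec:appl} gives three applications. For convergent rates, we show that the near-neutral exclusion of \cite{CDM} holds if and only if there is a spectral gap. We then construct a neutral chain with no QLD, although its total size has one. In particular $S(\lambda_0)<\infty$ does not imply convergence, and for completely arbitrary rates we do not have a necessary and sufficient condition for coexistence in the QLD. Finally, a continuous version of this construction disproves Davies' conjecture \cite{Dav} on the ratio limit of the heat kernel of a Riemannian manifold. The notation is gathered in Appendix~\ref{sec:nota}.

\section{Preliminary: total size and genealogy}
\label{sec:prelim}

\subsection{The total size}

Let $p_t(i,j)=\PP_i(Z_t=j)$ for $i,j\in\NN=\{1,2,\dots\}$, and define $\pi$ by $\pi_1=1$ and $\pi_nb_n=\pi_{n+1}d_{n+1}$. For $\lambda\in\RR$, let $h=h(\lambda)$ solve
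\[
b_nh_{n+1}+d_nh_{n-1}=(b_n+d_n-\lambda)h_n,\qquad h_0=0,\quad h_1=1 .
\]
We use three classical facts.

\begin{description}
\item[\textmd{(F1)}] \cite{vD} If $\lambda\leq\lambda_0$, then $h_n>0$ for all $n\geq1$. The QSDs of $Z$ are the measures $\nu_\lambda(n)=\lambda\pi_nh_n/d_1$, for $\lambda$ in a set $\Lambda$ which is either $\{\lambda_0\}$ or $(0,\lambda_0]$. They satisfy $\nu_\lambda p_t=e^{-\lambda t}\nu_\lambda$. The QLD of $Z$ from any state is $\nu_{\lambda_0}$.
\item[\textmd{(F2)}] \cite{KM1} Let $q_t(i,j)=\sqrt{\pi_i/\pi_j}\,p_t(i,j)$. Then $q_t=e^{-tH}$, where $H$ is the Friedrichs extension in $\ell^2(\NN)$ of the tridiagonal matrix with diagonal entries $b_n+d_n$ and off-diagonal entries $-a_n$, with $a_n=\sqrt{b_nd_{n+1}}$. Moreover
\[
q_t(i,j)=\int e^{-t\xi}Q_i(\xi)Q_j(\xi)\,\mu(d\xi),\qquad Q_i(\xi)=\sqrt{\pi_i}\,h_i(\xi),
\]
where $\mu$ is a probability measure and $\lambda_0$ is the minimum of its support.
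\item[\textmd{(F3)}] \cite{KM2} If $i\leq i'$ and $j\leq j'$, then $q_t(i,j)q_t(i',j')\geq q_t(i,j')q_t(i',j)$.
\end{description}

For $\lambda\in\Lambda$, let $\wit Z$ be the birth and death chain on $\NN$ with rates
\[
\wit b_n=b_nh_{n+1}/h_n,\qquad \wit d_n=d_nh_{n-1}/h_n .
\]
We denote by $\wit\PP_n$ its law and by $(z_j)_{j\geq0}$ its jump chain. Its total jump rate is $b_n+d_n-\lambda$, and its transition function is $e^{\lambda t}p_t(i,j)h_j/h_i$. It is reversible for $\pi_nh_n^2$, and it does not explode because $\nu_\lambda p_t=e^{-\lambda t}\nu_\lambda$.

\begin{lem}\label{lem:ends}
Take $\lambda=\lambda_0$, and fix $m,n\in\NN$ and $s>0$. Conditionally on $Z_0=m$ and $Z_t=n$, the law of the pair of paths $(Z_u)_{u\leq s}$ and $(Z_{(t-u)-})_{u\leq s}$ converges in total variation, as $t\to\infty$, to that of two independent copies of $(\wit Z_u)_{u\leq s}$ started from $m$ and $n$.
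\end{lem}

\begin{proof}
Put $\wit q_t(i,j)=e^{\lambda_0t}q_t(i,j)/(Q_i(\lambda_0)Q_j(\lambda_0))$. By reversibility, the density of the first law with respect to the second is $\wit q_{t-2s}(i,j)/\wit q_t(m,n)$, where $i$ and $j$ are the endpoints of the two paths. The probability measure proportional to $e^{-t\xi}\mu(d\xi)$ concentrates at $\lambda_0$, with convergence of all moments. So this density tends to $1$ by (F2), and Scheff\'e's lemma applies.
\end{proof}

\subsection{The types, given the size}

Let $\Delta$ be the simplex of probability vectors on $\{1,\dots,k\}$. For $x\neq0$, define the frequency vector and the diversity by
\[
F(x)=x/|x|\in\Delta,\qquad D(x)=1-\|F(x)\|^2,
\]
where $\|\cdot\|$ is the Euclidean norm. We have $D(x)=0$ if $x$ has one type, and $D(x)\geq1/|x|$ otherwise.

To a nearest-neighbour path $(z_0,z_1,\dots)$ in $\NN$, thought of as running backward in time, we attach random partitions $\cR_0,\cR_1,\dots$ of $\{1,\dots,z_0\}$, as for Kingman's coalescent \cite{Kin}. The partition $\cR_0$ consists of singletons. At a step from $i+1$ to $i$, if there are $\ell$ blocks, a uniformly chosen pair of blocks merges with probability $\ell(\ell-1)/(i(i+1))$. Nothing happens at the other steps. For an infinite path, the partitions are eventually equal to a limit $\cR_\infty$.

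\begin{lem}\label{lem:types}
Condition on the path of the total size, assumed to stay positive.
\begin{description}
\item[\textmd{(a)}] $F(X)$ is a martingale. At a jump of the size to the level $n$, its increment has mean square at most $n^{-2}$, and the mean of $D(X)$ is multiplied by $1-n^{-2}$.
\item[\textmd{(b)}] Suppose that the population starts from $y$ and that its successive sizes are $z_r,z_{r-1},\dots,z_0$. Its final composition has the law obtained by giving to the blocks of $\cR_r$ the types of individuals drawn from $y$ without replacement.
\end{description}
\end{lem}

\begin{proof}
At a jump to the level $n$, the increment of $F$ is $\pm(e_I-F)/n$, where $I$ has law $F$. Since $\EE\|e_I-F\|^2=D$, this gives (a).

For (b), renumber the individuals uniformly at random after each jump. The maps sending each individual to its ancestor before the jump are then independent, with laws invariant under permutations. Such a map is injective at a death. At a birth from $i$ to $i+1$, it identifies one uniform pair among $i+1$ individuals. So $\ell$ distinct lineages undergo a merger with probability $\binom\ell2/\binom{i+1}2$, and their ancestors form a uniform sample without replacement.
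\end{proof}

\subsection{The series \texorpdfstring{$S(\lambda)$}{S}}

For $\lambda\in\Lambda$, the Green function of $\wit Z$ on the diagonal is
\[
G_\lambda(n)=\int_0^\infty e^{\lambda t}p_t(n,n)\,dt=\pi_nh_n^2\sum_{j\geq n}\frac1{\pi_jb_jh_jh_{j+1}}\in(0,\infty].
\]
We define
\begin{equation}\label{eq:S}
S(\lambda)=\sum_{n\geq1}\frac{(b_n+d_n-\lambda)\,G_\lambda(n)}{n^2}.
\end{equation}
Let $A=\sum_{j\geq0}z_j^{-2}$. From now on, $\cR_\infty$ is attached to the jump chain of $\wit Z$.

\begin{lem}\label{lem:01}
Let $\lambda\in\Lambda$ and $n\in\NN$.
\begin{description}
\item[\textmd{(a)}] If $S(\lambda)=\infty$, then $\wit\PP_n$-a.s.\ $A=\infty$ and $\cR_\infty$ has one block.
\item[\textmd{(b)}] If $S(\lambda)<\infty$, then $\wit Z$ is transient, $\wit\EE_nA\leq S(\lambda)$, and $\wit\EE_nA\to0$ as $n\to\infty$. With positive $\wit\PP_n$-probability, $\cR_\infty$ consists of $n$ singletons.
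\end{description}
\end{lem}

\begin{proof}
The mean number of visits of the jump chain to $i$, starting from $i$, is $N_i=(b_i+d_i-\lambda)G_\lambda(i)$.

(a) If the chain is recurrent, then $A=\infty$. Otherwise, for $i\geq n$, the number $M_i$ of visits to $i$ is geometric with mean $N_i$, so that $\wit\PP_n(M_i\leq\varepsilon N_i)\leq\varepsilon$. We use Jeulin's argument. If an event $B=\{A\leq C\}$ had probability $2\varepsilon>0$, we would have $\wit\EE_n[M_i;B]\geq\varepsilon^2N_i$. This gives $\varepsilon^2\sum_{i\geq n}N_i/i^2\leq C$, a contradiction. So $A=\infty$ a.s.

The numbers of up-crossings and down-crossings of an edge differ by at most one. Hence the sum of $i^{-2}$ over the steps from $i+1$ to $i$ is also infinite, and mergers continue until one block is left.

(b) We have $\wit\EE_nA=\sum_i\wit\PP_n(\text{hit }i)\,N_i/i^2$, which tends to $0$ by dominated convergence. With positive probability, the chain never goes below $n$. On this event the merger probabilities are smaller than $1$ and summable.
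\end{proof}

\section{On the quasi-stationary distributions}
\label{sec:qsd}

Let $\lambda\in\Lambda$ and $w\in\Delta$. Sample $\cR_\infty$ under $\wit\PP_n$, and give to its blocks independent types of law $w$. Let $\eta_n^w$ be the law of the resulting composition of $n$ individuals, and put
\[
\nu_\lambda^w=\sum_{n\geq1}\nu_\lambda(n)\,\eta_n^w .
\]

\begin{thm}\label{thm:qsd}
The QSDs of $X$ are exactly the measures $\int\nu_\lambda^w\,\sigma(dw)$, where $\lambda\in\Lambda$ and $\sigma$ is a probability measure on $\Delta$.
\begin{description}
\item[\textmd{(a)}] If $S(\lambda)=\infty$, then $\nu_\lambda^w=\sum_{i,n}w_i\,\nu_\lambda(n)\,\delta_{ne_i}$, and there is exclusion.
\item[\textmd{(b)}] If $S(\lambda)<\infty$, then the QSD determines $\sigma$. Moreover $\nu_\lambda^w$ charges every non-zero state whose types lie in the support of $w$.
\end{description}
\end{thm}

For $\lambda<\lambda_0$ we have $G_\lambda(n)\leq(\lambda_0-\lambda)^{-1}$. So with bounded rates, every $\lambda\in\Lambda\setminus\{\lambda_0\}$ falls under (b). The delicate value is $\lambda_0$, which is the one seen from a fixed initial state.

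\begin{proof}
Let $\eta$ be a QSD. Its size marginal is some $\nu_\lambda$, and $\eta$ is a left eigenvector of the rate matrix of $X$ on $\ZZ_+^k\setminus\{0\}$, for the eigenvalue $-\lambda$. Let $\eta_n$ be $\eta$ conditioned on size $n$. Let $K_{n,n\pm1}$ be the kernels which add or remove an individual in a population of size $n$. The eigenvector equation reads
\begin{equation}\label{eq:harm}
(\wit b_n+\wit d_n)\,\eta_n=\wit b_n\,\eta_{n+1}K_{n+1,n}+\wit d_n\,\eta_{n-1}K_{n-1,n}.
\end{equation}
For $N\geq n$, let $\tau_N$ be the hitting time of $N$ by $(z_j)$, which is a.s.\ finite under $\wit\PP_n$. Put
\[
K^N_n=\wit\EE_n\big[K_{z_{\tau_N},z_{\tau_N-1}}\cdots K_{z_1,z_0}\big].
\]
Iterating \eqref{eq:harm} gives $\eta_n=\eta_NK^N_n$. We apply Lemma~\ref{lem:types}(b) and compare sampling with and without replacement. This gives
\begin{equation}\label{eq:approx}
\sup_{|y|=N}\big\|K^N_n(y,\cdot)-\eta_n^{F(y)}\big\|_{TV}\leq\frac{n^2}N+\wit\PP_n(\cR_{\tau_N}\neq\cR_\infty)\xrightarrow[N\to\infty]{}0 .
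\end{equation}
Let $\sigma$ be a limit point of the laws of $F$ under $\eta_N$. Since $\eta_n^w$ is polynomial in $w$, we get $\eta_n=\int\eta_n^w\,\sigma(dw)$ for all $n$.

Conversely, choose $y_N$ with $|y_N|=N$ and $F(y_N)\to w$. By the Markov property, the measures $K^N_n(y_N,\cdot)$ satisfy \eqref{eq:harm} for $n<N$. By \eqref{eq:approx}, so do their limits $\eta_n^w$. Thus $\nu_\lambda^w$ is a nonnegative left eigenvector of the rate matrix. Its image at time $t$ under the killed semigroup is therefore at most $e^{-\lambda t}\nu_\lambda^w$. The two measures have the same mass by (F1), so they are equal.

Point (a) and the second part of (b) follow from Lemma~\ref{lem:01}. Finally, by Lemma~\ref{lem:types}(a) and \eqref{eq:approx}, the mean of $\|F-w\|^2$ under $\eta_n^w$ is at most $\wit\EE_nA$. When $S(\lambda)<\infty$ this tends to $0$, so $\sigma$ is the limit of the law of $F$ under $\eta_n$.
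\end{proof}

\section{Quasi-limiting distributions}
\label{sec:qld}

From now on $\lambda=\lambda_0$, and we write $\nu$, $\nu^w$, $G$ and $S$ without this index. By (F1), it is enough to find the limit of $\PP_x(X_t\in\cdot\mid Z_t=n)$ for each $n$.

\subsection{The case of a divergent series}

\begin{thm}\label{thm:excl}
If $S=\infty$, the QLD from $x$ exists and is equal to $\sum_{i,n}\frac{x_i}{|x|}\nu(n)\delta_{ne_i}$. This holds in particular if $G(1)=\infty$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:types}(a), the mean of $D(X_t)$ given $Z$ is at most $\exp(-\sum Z_u^{-2})$, where the sum runs over the jump times $u\in[t-s,t]$. Let $t\to\infty$ and then $s\to\infty$. Lemmas~\ref{lem:ends} and~\ref{lem:01}(a) give $\EE_x[D(X_t)\mid Z_t=n]\to0$, so a single type is left in the limit. Its law is $F(x)$, because $\EE_x[F(X_t)\mid Z_t=n]=F(x)$.
\end{proof}

\subsection{The case of a convergent series}

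Let $\wit X$ be the population started from $x$ whose size follows $\wit Z$, the individuals being chosen uniformly as before. The bounded martingale $F(\wit X_t)$ converges a.s.\ to a limit $F_\infty$. We put
\[
\nu_x=\wit\EE_x\big[\nu^{F_\infty}\big],\qquad \vartheta(n)=\wit\EE_n\prod_{j\geq1}(1-z_j^{-2}).
\]
Our condition for convergence involves the quantities
\[
V_n=\sup_{i\geq n}\frac{b_i+d_i}{i^2},\qquad v(s)=\sum_{n\geq1}V_n\,\frac{q_s(1,n)^2}{q_{2s}(1,1)} .
\]

\begin{thm}\label{thm:coex}
Assume that $\int_1^\infty v(s)\,ds<\infty$. Then $S<\infty$, and the following hold.
\begin{description}
\item[\textmd{(a)}] The QLD from $x$ exists and is equal to $\nu_x$. In particular,
\begin{equation}\label{eq:div}
\lim_{t\to\infty}\EE_x[D(X_t)\mid Z_t=n]=D(x)\,\vartheta(|x|)\,(1-n^{-2})\,\vartheta(n).
\end{equation}
\item[\textmd{(b)}] $\nu_x$ charges every non-zero state whose types are present in $x$.
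\item[\textmd{(c)}] The map $x\mapsto\nu_x$ is injective on the states with at least two types.
\end{description}
\end{thm}

Lemma~\ref{lem:ends} describes the two ends of the conditioned path. The next lemma controls the rest. Let $A[s,s']$ be the sum of $Z_u^{-2}$ over the jump times $u\in[s,s']$.

\begin{lem}\label{lem:middle}
For $t\geq2s>0$, we have $\EE_1\big[A[s,t-s]\bigm|Z_t=1\big]\leq4\int_s^\infty v(u)\,du$.
\end{lem}

\begin{proof}
For $u\leq u'$, write $q_{u'}(1,i)=\sum_jq_{u'-u}(1,j)q_u(j,i)$. By (F3), each ratio $q_u(j,i)/q_u(1,i)$ is nondecreasing in $i$. Hence
\begin{equation}\label{eq:mlr}
i\mapsto q_{u'}(1,i)/q_u(1,i)\quad\text{is nondecreasing.}
\end{equation}
Divide by $q_{u'}(1,1)$ and let $u'\to\infty$. By (F2), we get for all $u>0$
\begin{equation}\label{eq:harnack}
a_i\,\frac{q_u(1,i+1)}{q_u(1,i)}\leq a_i\,\frac{Q_{i+1}(\lambda_0)}{Q_i(\lambda_0)}=\wit b_i\leq b_i+d_i .
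\end{equation}
Under the conditional law, $Z_u$ has distribution $\rho_u(i)=q_u(1,i)q_{t-u}(1,i)/q_t(1,1)$. The intensities at time $u$ of the jumps $i\to i+1$ and $i+1\to i$ are
\[
\frac{q_u(1,i)\,a_i\,q_{t-u}(1,i+1)}{q_t(1,1)}\quad\text{and}\quad\frac{q_u(1,i+1)\,a_i\,q_{t-u}(1,i)}{q_t(1,1)} .
\]
By \eqref{eq:harnack}, both are at most $(b_i+d_i)\rho_u(i)$. Since $\rho_u=\rho_{t-u}$, the expectation in the statement is at most $4\int_s^{t/2}\rho_u(V)\,du$.

For $u\leq t/2$, \eqref{eq:mlr} shows that $\rho_u$ stochastically dominates the probability measure $q_u(1,\cdot)^2/q_{2u}(1,1)$. As $V$ is nonincreasing, $\rho_u(V)\leq v(u)$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:coex}}
By Lemmas~\ref{lem:ends} and~\ref{lem:middle} and Fatou's lemma, the jumps of $\wit Z$ after time $1$ contribute a finite mean to $A$. So $A<\infty$ a.s., and $S<\infty$ by Lemma~\ref{lem:01}.

(a) Let $m=|x|$, fix $n$, and write $\EE^t$ for $\EE_x[\,\cdot\mid Z_t=n]$. Consider the bridge of $Z$ from $1$ to $1$ of length $t+2$. By Lemma~\ref{lem:ends}, the event $\{Z_1=m,\,Z_{t+1}=n\}$ has a probability which tends to a positive limit. Conditionally on it, the path on $[1,t+1]$ is the bridge from $m$ to $n$. Therefore Lemmas~\ref{lem:middle} and~\ref{lem:types}(a) give
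\begin{equation}\label{eq:frozen}
\limsup_{t\to\infty}\EE^t\|F(X_{t-s})-F(X_s)\|^2\leq C_{m,n}\int_s^\infty v(u)\,du .
\end{equation}
Let $\cR^{(s)}$ be the partition attached to the path of $Z$ on $[t-s,t]$, read backward. By Lemma~\ref{lem:types}(b), $X_t$ is obtained by giving to its blocks the types of a sample without replacement from $X_{t-s}$. Give them instead independent types of law $F(X_s)$. This changes the law of $X_t$, in total variation, by at most
\[
\EE^t\big[1\wedge(n^2/Z_{t-s})\big]+n\sqrt k\;\EE^t\|F(X_{t-s})-F(X_s)\| .
\]
Let $t\to\infty$ and then $s\to\infty$. The first term vanishes by Lemma~\ref{lem:ends} and the transience of $\wit Z$, and the second by \eqref{eq:frozen}. In the same double limit, Lemma~\ref{lem:ends} shows that $(F(X_s),\cR^{(s)})$ converges in law to a pair of independent variables. The first is distributed as $F_\infty$ under $\wit\PP_x$, and the second as $\cR_\infty$ under $\wit\PP_n$. Hence the conditional law of $X_t$ converges to $\wit\EE_x[\eta_n^{F_\infty}]$.

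By Lemma~\ref{lem:types}(a) and \eqref{eq:approx}, the mean of $D$ under $\eta_n^w$ is $D(w)(1-n^{-2})\vartheta(n)$. The same lemma gives
\begin{equation}\label{eq:Dinfty}
\wit\EE_xD(F_\infty)=D(x)\,\vartheta(|x|),
\end{equation}
and \eqref{eq:div} follows.

(b) Let $I$ be the set of types present in $x$, and $\ell$ its cardinality. For $|y|=n\geq\ell$, put
\[
\Phi(y)=\frac{\prod_{i\in I}y_i}{n(n-1)\cdots(n-\ell+1)} .
\]
A direct computation shows that a death from a size $n>\ell$ preserves the mean of $\Phi$. A birth from the size $n\geq\ell$ multiplies it by $1-\ell(\ell-1)/(n(n+1))$. With positive probability $\wit Z$ never goes below $\ell$, and the product of these factors is then positive because $A<\infty$. Hence $\prod_{i\in I}F_{\infty,i}$ has a positive mean, and Theorem~\ref{thm:qsd}(b) applies.

(c) By Theorem~\ref{thm:qsd}(b), $\nu_x$ determines the law of $F_\infty$. The mean of this law is $F(x)$, so $\nu_x$ determines $D(x)>0$, and then $\vartheta(|x|)$ by \eqref{eq:Dinfty}. Now $\vartheta$ is positive, because $A<\infty$ and $\wit Z$ avoids $1$ after its first jump with positive probability. The strong Markov property at the hitting time of $n+1$ then gives $\vartheta(n)<\vartheta(n+1)$. So $\nu_x$ determines $|x|$, and hence $x$. \hfill$\Box$

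\section{On the threshold for coexistence}
\label{sec:threshold}

With the convention $a_0=0$, define the \emph{potential}
\[
W_n=b_n+d_n-a_n-a_{n-1}.
\]
For finitely supported $f$, we have
\[
\cE(f):=\langle f,(H-\lambda_0)f\rangle=\sum_{n\geq1}a_n(f_{n+1}-f_n)^2+\sum_{n\geq1}(W_n-\lambda_0)f_n^2,
\]
and $G(n)=\sup_ff_n^2/\cE(f)$. We write $u_n\asymp u'_n$ if the ratio stays between two positive constants.

\begin{thm}\label{thm:threshold}
Assume that $a_n\asymp n^\alpha$ with $0\leq\alpha<2$, and that $W_n$ has a finite limit $\lambda_\infty$. Put $U_n=W_n-\lambda_\infty$.
\begin{description}
\item[\textmd{(a)}] If $G(1)=\infty$, or if $U_n\leq Cn^{\alpha-2}$ for all $n$, then $S=\infty$. The QLD exists and there is exclusion.
\item[\textmd{(b)}] If $G(1)<\infty$ and $U_n\asymp n^{-\gamma}$ for large $n$, with $0<\gamma<2-\alpha$, then all the conclusions of Theorem~\ref{thm:coex} hold. The QLD exists, and there is coexistence from every state with at least two types.
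\end{description}
\end{thm}

Thus, if $U_n\sim\kappa n^{-\gamma}$ with $\kappa\neq0$ and $\gamma>0$, the QLD always exists. There is coexistence if and only if
\[
\kappa>0,\qquad\gamma<2-\alpha\qquad\text{and}\qquad G(1)<\infty .
\]
The last condition holds whenever $U_n>0$ for all $n$. Indeed, we will see that $\lambda_0\leq\lambda_\infty$, so that $\cE(f)\geq U_1f_1^2$. A similar inverse-square threshold governs the Martin boundary of radial Schr\"odinger operators \cite{Mur}.

\begin{example}\label{ex:bounded}
Let $d_n=\delta$ and $b_n=\beta n/(n+c)$, with $0<\beta<\delta$ and $c>-1$. Whenever $d_n=\delta$, we have, with $b_0=0$,
\begin{equation}\label{eq:Wdelta}
W_n=\big(\sqrt\delta-\sqrt{b_n}\big)^2+\sqrt\delta\,\big(\sqrt{b_n}-\sqrt{b_{n-1}}\big).
\end{equation}
Here $\alpha=0$ and $U_n=c\sqrt\beta(\sqrt\delta-\sqrt\beta)/n+O(n^{-2})$. If $c>0$, then $U_n>0$ for all $n$. So there is coexistence if and only if $c>0$.
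\end{example}

\begin{example}
Let $b_n=n$ and $d_n=(\sqrt n+c)^2$ with $c>0$, as in the introduction. Then
\[
W_n=c^2+c\big(\sqrt n-\sqrt{n-1}\big)+\sqrt n\big(2\sqrt n-\sqrt{n+1}-\sqrt{n-1}\big).
\]
So $U_n>0$ and $U_n\sim c/(2\sqrt n)$. Point (b) applies with $\alpha=1$ and $\gamma=1/2$.
\end{example}

The proof of (b) rests on two lemmas, stated under its assumptions. The first is a weighted estimate in the manner of Agmon \cite{Agm}. Put $\omega=1-(\alpha+\gamma)/2>0$, and let $J_N$ be the restriction of the matrix $H-\lambda_0$ to $\{1,\dots,N\}$. Norms are taken in $\ell^2$, and the constants do not depend on $N$.

\begin{lem}\label{lem:agmon}
For each integer $j\geq1$ and all $f$ supported in $\{1,\dots,N\}$, we have $\|n^{-j\gamma}f\|\leq C_j\|J_N^jf\|$.
\end{lem}

\begin{lem}\label{lem:lower}
With $\theta=\omega/(\omega+\gamma)$, we have $e^{\lambda_0t}q_t(1,1)\geq\exp(-Ct^\theta)$ for $t\geq1$.
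\end{lem}

\paragraph{Proof of Theorem~\ref{thm:threshold}}
Let $T^N$ be the tent function equal to $1$ at $N$ and vanishing outside $(N/2,2N)$. Then
\begin{equation}\label{eq:tent}
\|T^N\|^2\asymp N,\qquad\sum_na_n(T^N_{n+1}-T^N_n)^2=O(N^{\alpha-1}).
\end{equation}
These test functions show that $\lambda_0\leq\lambda_\infty$. On the other hand, $H-\lambda_\infty$ is a compact perturbation of a nonnegative operator. So if $\lambda_0<\lambda_\infty$, then $\lambda_0$ is an eigenvalue, $\mu$ has an atom there, and $G(1)=\infty$. We have shown that
\begin{equation}\label{eq:edge}
G(1)<\infty\quad\Longrightarrow\quad\lambda_0=\lambda_\infty .
\end{equation}

(a) We may assume that $G(1)<\infty$. By \eqref{eq:tent} and \eqref{eq:edge}, $\cE(T^n)\leq Cn^{\alpha-1}$, so $G(n)\geq cn^{1-\alpha}$. For large $n$, we have $b_n+d_n-\lambda_0=a_n+a_{n-1}+U_n\asymp n^\alpha$. The terms of \eqref{eq:S} are then at least $c/n$, and Theorem~\ref{thm:excl} applies.

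(b) Let $\psi_s$ be the unit vector proportional to $q_s(1,\cdot)$. Let $\mu_s$ be the law of $\xi-\lambda_0$ under the probability measure proportional to $e^{-2s\xi}\mu(d\xi)$. Apply Lemma~\ref{lem:agmon} to $f=e^{-sJ_N}\delta_1$ and let $N\to\infty$. The kernels $e^{-tJ_N}$ increase to $e^{\lambda_0t}q_t$, so the spectral measures at $\delta_1$ converge weakly. We obtain
\[
\sum_nn^{-2j\gamma}\psi_s(n)^2\leq C_j^2\int\xi^{2j}\mu_s(d\xi).
\]
By Lemma~\ref{lem:lower}, for $s\geq1$,
\[
\int e^{s\xi}\mu_s(d\xi)=\frac{e^{\lambda_0s}q_s(1,1)}{e^{2\lambda_0s}q_{2s}(1,1)}\leq e^{Cs^\theta}.
\]
Markov's inequality gives $\mu_s(s\xi>Cs^\theta+y)\leq e^{-y}$, so $\int\xi^{2j}d\mu_s=O(s^{-2j(1-\theta)})$.

Choose $j$ with $2j\gamma\geq2-\alpha$. Since $V_n\leq Cn^{\alpha-2}$, Jensen's inequality yields
\[
v(s)\leq C\Big(\sum_nn^{-2j\gamma}\psi_s(n)^2\Big)^{\frac{2-\alpha}{2j\gamma}}\leq Cs^{-\frac{(1-\theta)(2-\alpha)}\gamma}=Cs^{-\frac{2\omega+\gamma}{\omega+\gamma}} .
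\]
This is integrable on $[1,\infty)$, so Theorem~\ref{thm:coex} applies. \hfill$\Box$

\paragraph{Proof of Lemma~\ref{lem:agmon}}
By \eqref{eq:edge}, the potential in $\cE$ is $U$. It is at least $cn^{-\gamma}$ outside a finite set. On this finite set we have $f_n^2\leq G(n)\cE(f)$, with $G(n)<\infty$ by irreducibility. This gives the Hardy inequality
\begin{equation}\label{eq:hardy}
c\,\|n^{-\gamma/2}f\|^2\leq\cE(f).
\end{equation}
Fix $r\geq0$ and put $g_n=(n+L)^{-r-\gamma/2}$, with $L\geq1$. Expanding both sides, one checks that
\[
\cE(gf)=\langle g^2f,J_Nf\rangle+\sum_na_n(g_{n+1}-g_n)^2f_nf_{n+1}.
\]
We have
\[
a_n(g_{n+1}-g_n)^2\leq Cn^\alpha(n+L)^{-2}g_n^2\leq CL^{-2\omega}n^{-\gamma}g_n^2
\]
and $g_n\leq Cg_{n+1}$, with $C$ independent of $L$. So for $L$ large, the last sum is at most $\frac c2\|n^{-\gamma/2}gf\|^2$. By \eqref{eq:hardy} and the Cauchy--Schwarz inequality,
\[
\tfrac c2\,\|n^{-\gamma/2}gf\|^2\leq\|n^{-\gamma/2}gf\|\;\|n^{\gamma/2}g\,J_Nf\| .
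\]
Hence $\|n^{-r-\gamma}f\|\leq C_r\|n^{-r}J_Nf\|$. We apply this successively with $r=(j-1)\gamma,\dots,\gamma,0$. \hfill$\Box$

\paragraph{Proof of Lemma~\ref{lem:lower}}
Let $\xi_N\geq0$ be the smallest eigenvalue of $J_N$, and $\varphi$ its positive unit eigenvector. Then
\[
e^{\lambda_0t}q_t(1,1)\geq\varphi_1^2\,e^{-\xi_Nt}.
\]
A tent function supported in $[N/4,N]$ gives $\xi_N\leq CN^{-\gamma}$.

For $n<N$, put $R_n=a_n(\varphi_{n+1}/\varphi_n-1)>-a_n$. The eigenvalue equation gives $R_1\leq U_1$ and
\[
R_n\leq R_{n-1}-\frac{R_{n-1}^2}{a_{n-1}+R_{n-1}}+U_n .
\]
The right-hand side is increasing in $R_{n-1}$. Let $\bar R_n=Mn^{(\alpha-\gamma)/2}$, with $M\geq1$. With constants independent of $M$,
\[
\frac{\bar R_{n-1}^2}{a_{n-1}+\bar R_{n-1}}\geq cMn^{-\gamma},\qquad|\bar R_n-\bar R_{n-1}|\leq CMn^{-\gamma-\omega}.
\]
So there is $n_1$ such that, for all large $M$ and all $n>n_1$, the bound $R_{n-1}\leq\bar R_{n-1}$ implies $R_n\leq\bar R_n$. For $n\leq n_1$, we have $R_n\leq\sum_{i\leq n_1}|U_i|\leq\bar R_n$ if $M$ is large.

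Hence $\varphi_{n+1}/\varphi_n\leq1+Cn^{\omega-1}$ for all $n<N$. This gives $\varphi_1^2\geq N^{-1}\exp(-CN^\omega)$, and it remains to take $N$ of order $t^{1/(\omega+\gamma)}$. \hfill$\Box$

\section{Application to nearly neutral chains and to ratio limits}
\label{sec:appl}

\subsection{The nearly neutral case}

Assume that $b_n\to\beta$ and $d_n\to\delta$, with $0<\beta<\delta$. Then $\lambda_\infty=(\sqrt\delta-\sqrt\beta)^2$ is the bottom of the essential spectrum of $H$. A Markov chain $X'$ on $\ZZ_+^k$, not necessarily neutral, is \emph{$\varepsilon$-close} to $X$ if each of its transition rates lies between $e^{-\varepsilon}$ and $e^\varepsilon$ times that of $X$.

\begin{thm}\label{thm:near}
\begin{description}
\item[\textmd{(a)}] If $\lambda_0<\lambda_\infty$, there is $\varepsilon>0$ such that, for every $\varepsilon$-close chain and every initial state, the probability that two types are present at time $t$, given non-extinction, tends to $0$ exponentially fast.
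\item[\textmd{(b)}] If $\lambda_0=\lambda_\infty$, then for every $\varepsilon>0$ there is an $\varepsilon$-close neutral chain for which all the conclusions of Theorem~\ref{thm:coex} hold.
\end{description}
\end{thm}

\begin{proof}
(a) By Lemma~\ref{lem:types}(a), $\EE_x[D(X_t);Z_t=n]=D(x)\,\wi p_t(|x|,n)$. Here $\wi p$ is obtained from $p$ by multiplying the rate of each jump to a level $i$ by $1-i^{-2}$, keeping the diagonal entries. On $\{2,3,\dots\}$, this semigroup is reversible for $\pi_n(1-n^{-2})$. Its symmetrized matrix $\wi H$ has the same diagonal as $H$, and off-diagonal entries $-\wi a_n$ with $\wi a_n<a_n$ and $\wi a_n/a_n\to1$.

The bottom $\wi\lambda$ of the spectrum of $\wi H$ exceeds $\lambda_0$. Otherwise it would be an eigenvalue, with a positive unit eigenvector $f$, and we would have $\langle f,Hf\rangle<\langle f,\wi Hf\rangle\leq\lambda_0$. Recall that $D\geq1/n$ on states of size $n$ with two types or more. Since $\sum n^2\pi_n<\infty$, the Cauchy--Schwarz inequality gives
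\[
\PP_x(\text{two types at time }t)\leq C_xe^{-\wi\lambda t}.
\]
Also $\PP_x(Z_t>0)\geq c_xe^{-\lambda_0t}$, because $\lambda_0$ is an eigenvalue.

The rates being bounded, the logarithm of the likelihood ratio of $X'$ to $X$ on $[0,t]$ is at most $\varepsilon(N_t+Ct)$ in absolute value. Here the number of jumps $N_t$ is dominated by a Poisson variable of mean $Ct$ under both laws. Fix $p>1$. For $\varepsilon$ small, H\"older's inequality gives
\[
\PP'(B)\leq\PP(B)^{1/p}e^{C'\varepsilon t}\quad\text{and}\quad\PP(B)\leq\PP'(B)^{1/p}e^{C'\varepsilon t}
\]
for all events $B$ depending on $[0,t]$. We choose $p$ with $\wi\lambda/p>p\lambda_0$, and then $\varepsilon$ small.

(b) Choose $\beta'\in(\beta,\delta)$ with $\beta'<e^\varepsilon\beta$. Keep the rates for $n\leq N$, and put $b'_n=\beta'n/(n+1)$ and $d'_n=\delta$ for $n>N$. This chain is $\varepsilon$-close for $N$ large, and $\lambda'_\infty=\lambda_\infty-\zeta$ with $\zeta>0$. We have $U'_n=U_n+\zeta$ for $n<N$, and $U'_N=\zeta+o(1)$ as $N\to\infty$. For $N$ large, \eqref{eq:Wdelta} shows that $U'_n>0$ for $n>N$, and that $U'_n\asymp1/n$ for large $n$.

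Given $f$, apply the inequality $\cE\geq0$ to the function which equals $f$ up to $N$ and then goes linearly to $0$ in $\ell$ steps. This gives
\[
\sum_{n<N}\big(a_n(f_{n+1}-f_n)^2+U_nf_n^2\big)\geq-\Big(\frac C\ell+\ell\sup_{n\geq N}|U_n|\Big)f_N^2 .
\]
Taking $\ell$ large and then $N$ large, we get $\langle f,(H'-\lambda'_\infty)f\rangle\geq\zeta f_1^2$. Hence $\lambda'_0=\lambda'_\infty>0$ and $G'(1)<\infty$, and Theorem~\ref{thm:threshold}(b) applies.
\end{proof}

\subsection{A neutral chain without quasi-limiting distribution}

The next two constructions alternate between two behaviours on sparser and sparser scales, as do those of Kesten \cite{Kes} and Kozma \cite{Koz}. Here the two behaviours are the loss and the persistence of memory in the type variable.

\begin{thm}\label{thm:nolimit}
Let $k=2$ and $d_n=4$. There is a nondecreasing sequence $b_n\to1$ such that $S<\infty$ and the probability $\PP_{(1,1)}(X_t=(1,1)\mid Z_t>0)$ has lower limit $0$ and a positive upper limit.
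\end{thm}

\begin{proof}
We take $b_n=\big(1-\frac1{2m(n)}\big)^2$, where $m$ is nondecreasing and $1\leq m(n)\leq n$. By (F1), it is enough to make
\[
r(t)=\PP_{(1,1)}(X_t=(1,1)\mid Z_t=2)=2\,\EE_{(1,1)}[D(X_t)\mid Z_t=2]
\]
oscillate. If $m$ is eventually constant, then $U_n=0$ for large $n$, and $r(t)\to0$ by Theorem~\ref{thm:threshold}(a).

If $m(n)\to\infty$, then $\lambda_0=\lambda_\infty=1$, $1\leq a_n\leq2$, and $U_n\geq1/n$ by \eqref{eq:Wdelta}. With $\ell=\lceil\sqrt n\,\rceil$, we get
\[
f_n^2\leq\frac2\ell\sum_{i=n}^{n+\ell-1}f_i^2+2\ell\sum_i(f_{i+1}-f_i)^2\leq C\sqrt n\;\cE(f).
\]
So $G(n)\leq C\sqrt n$, and $S\leq S_0$ for a universal constant $S_0$. Let $B$ be the event that the jump chain never visits $1$. We have $\wit\PP_2(B)=1/N_1\geq1/S_0$, so that $\wit\EE_2[A\mid B]\leq S_0^2$. On $B$, the product defining $\vartheta(2)$ is at least $e^{-2A}$. By Jensen's inequality,
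\[
\vartheta(2)\geq S_0^{-1}e^{-2S_0^2}.
\]
If moreover $m(n)=n$ for large $n$, then Theorem~\ref{thm:threshold}(b) and \eqref{eq:div} give $r(t)\to\frac34\vartheta(2)^2\geq2c_0$, with $c_0>0$ universal.

For fixed $t$, changing $m$ beyond a level $N$ changes $r(t)$ arbitrarily little if $N$ is large, since the birth rates are bounded by $1$. We now build $m$ in stages. At stage $j$, first set $m(n)=n$ beyond the levels already fixed, and choose $t_j\geq j$ with $r(t_j)>c_0$. Fix $m$ up to a level so large that this inequality survives all later changes. Then keep $m$ constant, choose $t'_j\geq j$ with $r(t'_j)<1/j$, and fix $m$ up to a level so large that this inequality also survives. The resulting sequence $m$ tends to infinity and has the required properties.
\end{proof}

\subsection{The continuous case}

A neutral chain has a radial variable, the size, and an angular one, the frequency. The same is true of Brownian motion on a surface of revolution.

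Davies \cite{Dav} conjectured that the heat kernel $p_t$ of a Riemannian manifold always has the strong ratio limit property: the ratios $p_t(x,y)/p_t(o,o)$ converge to positive limits as $t\to\infty$. See \cite{Pin} for positive results. Kozma \cite{Koz} disproved the analogous statement for graphs, and discussed a transfer to manifolds without carrying it out. We are not aware of a published counterexample on a manifold.

\begin{thm}\label{thm:davies}
For every $\varepsilon>0$, there is a smooth, complete, rotationally symmetric metric on $\RR^2$, with curvature in $[-1-\varepsilon,-1+\varepsilon]$, and two points $x,y$ such that $p_t(x,y)/p_t(x,x)$ has no limit as $t\to\infty$.
\end{thm}

We use metrics $dr^2+f(r)^2d\phi^2$ and put $u=f'/f$, so that the curvature is $-(u'+u^2)$. Fix a small $\varepsilon'>0$ and a large $R_0\geq2$. A smooth $u$ is \emph{admissible} if $f=\sinh$ on $(0,R_0]$ and $|u-1|,|u'|\leq\varepsilon'$ on $[R_0,\infty)$. Admissible metrics are complete and satisfy the curvature bound, and we may assume that the curvature is negative. Let $x$ and $y$ be antipodal points of the circle $r=1$, and put $\rho(t)=p_t(x,y)/p_t(x,x)$.

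\begin{lem}\label{lem:surface}
There is $c>0$ with the following property. If $u$ is admissible, $u\geq\kappa$ everywhere and $u=\kappa$ for large $r$, where $\kappa\in[1/2,1]$, then $\liminf_{t\to\infty}\rho(t)\leq1-c$.
\end{lem}

\paragraph{Proof of Theorem~\ref{thm:davies}}
Suppose that $u=\kappa$ for large $r$, so that the essential spectrum of the Laplacian starts at $\kappa^2/4$. Suppose also that $u=\kappa'<\kappa$ on a long enough interval. A radial test function on this interval shows that the bottom of the spectrum is smaller than $\kappa^2/4$. It is then a simple isolated eigenvalue with a radial eigenfunction, and so $\rho(t)\to1$.

For fixed $t$, an admissible change of $u$ beyond a radius $R$ changes $\rho(t)$ arbitrarily little if $R$ is large. Indeed, in negative curvature the heat kernel is bounded by the Euclidean one \cite{DGM}. So $p_t(x,x)$ and $p_t(x,y)$ differ from their Dirichlet versions in the disc of radius $R$ by at most $\sup_{s\leq t}(4\pi s)^{-1}e^{-(R-1)^2/4s}$.

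Choose $1=\kappa_1>\kappa_2>\dots>1-\varepsilon'$. At the beginning of stage $j$, the function $u$ satisfies the assumptions of Lemma~\ref{lem:surface} with $\kappa_j$. Choose $t_j\geq j$ with $\rho(t_j)<1-c/2$, and fix $u$ on a disc so large that this inequality survives all later changes.

Outside this disc, let $u$ decrease slowly to $\kappa_{j+1}$, stay there on a long interval, and return to $\kappa_j$. Choose $t'_j\geq j$ with $\rho(t'_j)>1-c/4$, and again fix $u$ on a large disc. Outside it, let $u$ decrease to $\kappa_{j+1}$ and stay there, which starts stage $j+1$. The limiting metric is admissible and satisfies all these inequalities. \hfill$\Box$

\paragraph{Proof of Lemma~\ref{lem:surface}}
For $m\in\ZZ$, let $p_t^{(m)}(r,r')$ be the heat kernel in $L^2(f\,dr)$ of the operator $g\mapsto-f^{-1}(fg')'+m^2f^{-2}g$, and write $p_t^{(m)}=p_t^{(m)}(1,1)$. Then
\[
2\pi p_t(x,x)=\sum_mp_t^{(m)},\qquad2\pi p_t(x,y)=\sum_m(-1)^mp_t^{(m)} .
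\]
The terms $p_t^{(m)}$ decrease with $|m|$. So the sum over even $m$ is at most $p_t^{(0)}$ plus the sum over odd $m$, and
\[
1-\rho(t)\geq\frac{4p_t^{(1)}}{p_t^{(0)}+4p_t^{(1)}} .
\]
It remains to bound $\limsup p_t^{(1)}/p_t^{(0)}$ from below, independently of $u$.

For small $\zeta>0$, put $E=\kappa^2/4-\zeta^2$ and $G_m(r)=\int_0^\infty e^{Et}p_t^{(m)}(1,r)\,dt$. An integration by parts gives
\[
\int\Big(g'^2-\frac{\kappa^2}4g^2\Big)f\,dr=\int\Big(g'+\frac\kappa2g\Big)^2f\,dr+\frac\kappa2\int(u-\kappa)g^2f\,dr .
\]
The right-hand side is nonnegative. It is at least $g(1)^2/C$, because $u-\kappa\geq\coth1-1$ on $(0,1]$. So the $G_m$ are finite and $G_0(1)\leq C$. Comparison with the Dirichlet problem in the hyperbolic disc of radius $2$ gives $G_1(1)\geq1/C$. Here $C$ depends neither on $u$ nor on $\zeta$.

Since $u\geq\kappa$, the function $e^{-\kappa r/2}$ is a positive supersolution of the equations satisfied by $G_0$ and $G_1$ on $(1,\infty)$. By the maximum principle, both functions are nonincreasing there. Their Wronskian $f(G_0'G_1-G_0G_1')$ is integrable at infinity and has derivative $-G_0G_1/f$. Hence, for $r>1$,
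\[
\Big(\log\frac{G_0}{G_1}\Big)'(r)=\frac1{(fG_0G_1)(r)}\int_r^\infty\frac{G_0G_1}f\leq\frac1{f(r)}\int_r^\infty\frac1f\leq\frac1{\kappa f(r)^2}.
\]
As $f(r)\geq e^{(r-1)/2}$, we get $G_1\geq c_1G_0$ on $[1,\infty)$, with $c_1>0$ independent of $u$ and $\zeta$.

By the semigroup property,
\[
\int_0^\infty t\,e^{Et}p_t^{(m)}\,dt=\int_0^\infty G_m^2f\,dr .
\]
Let $\zeta\to0$. The integral $\int_0^1G_0^2f$ stays bounded, since on $(0,1]$ the function $G_0$ is a bounded multiple of a spherical function of the hyperbolic plane. For large $r$, $G_0$ is proportional to $e^{-(\kappa/2+\zeta)r}$ and $f$ to $e^{\kappa r}$, so $\int_1^\infty G_0^2f\to\infty$. Therefore
\[
\liminf_{\zeta\to0}\frac{\int_0^\infty te^{Et}p_t^{(1)}\,dt}{\int_0^\infty te^{Et}p_t^{(0)}\,dt}\geq c_1^2,
\]
and the denominator tends to infinity. This forces $\limsup_{t\to\infty}p_t^{(1)}/p_t^{(0)}\geq c_1^2$. \hfill$\Box$

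\appendix
\section{Notations}
\label{sec:nota}

\noindent
$X_t$, $Z_t$: composition and total size of the population.\\
$F$, $D$: frequency vector and diversity.\\
$\lambda_0$, $\Lambda$, $\nu_\lambda$: decay parameter of $Z$, set of decay rates of its QSDs, and these QSDs.\\
$H$, $q_t=e^{-tH}$, $\mu$: symmetrized generator, its semigroup and its spectral measure at $1$.\\
$a_n=\sqrt{b_nd_{n+1}}$, $W_n=b_n+d_n-a_n-a_{n-1}$, $U_n=W_n-\lambda_\infty$.\\
$\wit Z$, $(z_j)$: the $h$-transform of $Z$ and its jump chain; $A=\sum_jz_j^{-2}$.\\
$G_\lambda(n)$, $S(\lambda)$: diagonal Green function and the series \eqref{eq:S}; the index is omitted for $\lambda=\lambda_0$.\\
$\cR_\infty$: limiting ancestral partition.\\
$\eta_n^w$, $\nu_\lambda^w$, $\nu_x$: the laws defined in Sections~\ref{sec:qsd} and~\ref{sec:qld}.

\end{document}
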